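# Coherent photoassisted tunneling through a double barrier structure to all orders in the field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coherent tunneling through a biased heterostructure in a monochromatic field of arbitrary strength that acts on the emitter, the well and the collector. We prove that the scattering problem has a unique solution away from the channel thresholds, and we obtain the asymptotic form of its $n$-photon amplitudes, prefactor included. The probability $\mathcal T_N$ of transmission with absorption of more than $N$ photons satisfies $N\mathcal T_N^{1/N}\to 2e^2U_p/\hbar\omega$, where $U_p$ is the ponderomotive energy. This limit is the same for every structure with an abrupt interface, every bias and every incident energy. It follows that the illuminated structure is never totally reflecting and never perfectly transmitting.

## I. INTRODUCTION

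Radiation modifies the resonant current through a double barrier structure (DBS), because the electrons exchange photons as they cross it. The effect has been studied since the experiments of Sollner et al. [1], mostly with models derived from that of Tien and Gordon [2], in which the field acts on one part of the sample [3]. Iñarrea, Platero and Tejedor [4] allowed it to act on the whole structure. They treated the coupling between different tunneling states to first order, found two one-photon satellites in the transmission coefficient, and neglected the multiphoton ones.

Beyond first order the problem becomes an infinite system of coupled Floquet channels. This system is normally truncated and solved numerically, as by Emmanouilidou and Reichl [5] and, with unequal asymptotic potentials, by Ryndyk et al. [6]. The closest rigorous results concern a single scatterer. Costin, Lebowitz and Stucchio [7] continued the channel expansions of a driven delta well to complex times, bounded the order of their growth and excluded Floquet bound states. Costin, Costin, Jauslin and Lebowitz [8] proved that the channel equations have a solution for a step with the field on one side. To our knowledge, neither the size of the high satellites nor the possibility of complete quenching has been determined for a structure illuminated throughout. Quenching does occur under local driving: an oscillating well can lose its resonance [9], and an oscillating impurity can reflect totally [10].

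In this paper we answer both questions for the coherent problem of Ref. [4], without expanding in the field or in the potential. The main step is to show that, far from the real time axis, the exact state is dominated by a single free wave. The use of complex time follows Ref. [7] and the saddle point method of Keldysh [11].

In Sec. II we construct the exact states and study them at complex times. In Sec. III we derive the multiphoton amplitudes. Section IV gives the consequences for the transmission and the current, and Sec. V contains the conclusions.

## II. ELECTRONIC STATES OF THE ILLUMINATED STRUCTURE

### A. Hamiltonian and scattering states

The electron has charge $-e_0$ and constant effective mass $m^*$. The field is classical and uniform, has amplitude $F>0$ and frequency $\omega$, and is polarized along the growth direction $z$. We use units $\hbar=m^*=\omega=1$ and put

$$a=\frac{e_0F}{m^*\omega^2},\qquad \xi(t)=a\sin t,\qquad v(t)=a\cos t,\qquad U_p=\frac{a^2}{4}.$$

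The real potential $V(z)$ includes the bias. It equals $V_L$ for $z<-d$ (emitter) and $V_R$ for $z>d$ (collector). In between it consists of finitely many layers, on each of which it is $C^2$ up to the ends. Its jumps are $\Delta_j=V(z_j+0)-V(z_j-0)$.

The Hamiltonian is $\frac12(-i\partial_z-v)^2+V$. A time dependent phase removes the term $v^2/2$ and leaves

$$(\mathcal H+V)\varphi=0,\qquad \mathcal H=-i\partial_t-\tfrac12\partial_z^2+iv\,\partial_z .\tag{1}$$

In the Kramers–Henneberger coordinate [12] $x=z+\xi(t)$, $\mathcal H$ is the free Schrödinger operator.

Fix an energy $E$ that is not a threshold, that is, $E-V_L\notin\mathbb Z$ and $E-V_R\notin\mathbb Z$. Define

$$E_n=E+n,\quad k_n=\sqrt{2(E_n-V_L)},\quad q_n=\sqrt{2(E_n-V_R)},\quad \Phi_{\kappa,n}=e^{i\kappa x-iE_nt}.$$

The roots are positive in open channels and positive imaginary in closed ones.

A *scattering state* is a weak solution of (1), with $\varphi$ and $\varphi'=\partial_z\varphi$ continuous, which satisfies $\varphi(z,t+2\pi)=e^{-2\pi iE}\varphi(z,t)$ and whose Fourier series at fixed $x$ is

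$$\varphi=\begin{cases}\alpha_L\Phi_{k_0,0}+\sum_n r_n\Phi_{-k_n,n},&x<-d-a,\\[2pt] \alpha_R\Phi_{-q_0,0}+\sum_n c_n\Phi_{q_n,n},&x>d+a.\end{cases}\tag{2}$$

An incoming amplitude $\alpha_L$ or $\alpha_R$ may be nonzero only if its channel is open.

We write $|\varphi|_1=|\varphi|+|\varphi'|$, and $\langle\cdot\rangle$ for the average over a period. We work on $I=[-D,D]$ with $D=d+2a+1$. Constants $C$ may depend on $V$, $a$, $E$ and the state, and may change from line to line.

### B. Integral equation

The bias prevents us from using a single free Green function. We combine those of the two contacts so that their singularities cancel, as in Müller's treatment of dielectric interfaces [13]. Let $\eta(z)$ be smooth, equal to $0$ for $z\le-d$ and to $1$ for $z\ge d$. Put

$$U_L=(1-\eta)(V-V_L),\qquad U_R=\eta(V-V_R),\qquad U=U_L+U_R .$$

The function $U$ is supported in $[-d,d]$ and has the same jumps as $V$. For a solution of (1), the functions $u_L=(1-\eta)\varphi$ and $u_R=\eta\varphi$ satisfy $(\mathcal H+V_j)u_j=f_j$, where

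$$f_L=-U_L\varphi-g,\qquad f_R=-U_R\varphi+g,\qquad g=-\eta'\varphi'-\tfrac12\eta''\varphi+iv\eta'\varphi.\tag{3}$$

With $P(y,\tau)=(2\pi i\tau)^{-1/2}e^{iy^2/2\tau}$ and $x'=z'+\xi(t-\tau)$, the outgoing Green operators are

$$G_jf(z,t)=i\int_0^\infty d\tau\,e^{-iV_j\tau}\int dz'\,P(x-x',\tau)f(z',t-\tau).\tag{4}$$

Periodicity reduces the large-$\tau$ part of (4) to one period, with kernel $\sum_l e^{2\pi il(E-V_j)}P(y,\tau+2\pi l)$. Since $E-V_j\notin\mathbb Z$, summation by parts shows that this series and its derivatives converge locally uniformly for complex $y$.

On the $n$th harmonic at fixed $x$, $G_R$ has the kernel $(i/q_n)e^{iq_n|x-x'|}$, and $G_L$ has the same kernel with $k_n$. Hence every scattering state satisfies

$$u_L=\alpha_L\Phi_{k_0,0}+G_Lf_L,\qquad u_R=\alpha_R\Phi_{-q_0,0}+G_Rf_R.\tag{5}$$

Adding the two gives a closed equation on $I$:

$$\varphi=\alpha_L\Phi_{k_0,0}+\alpha_R\Phi_{-q_0,0}+\mathcal K\varphi,\qquad \mathcal K=\int_0^\infty\mathcal K_\tau\,d\tau,\tag{6}$$

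$$\mathcal K_\tau\varphi=i\int dz'\,P(x-x',\tau)\Big[(e^{-iV_R\tau}-e^{-iV_L\tau})g-\sum_{j=L,R}e^{-iV_j\tau}U_j\varphi\Big](z',t-\tau).$$

Let $\rho=\frac a2e^{|\mathrm{Im}\,t|}$, and let $\tau$ be positive or satisfy $0<\mathrm{Im}\,\tau\le\mathrm{Im}\,t$. Then

$$|\mathcal K_\tau\varphi|_1(z,t)\le C\,\frac{e^{C|\tau|}(1+\rho|\tau|)}{|\tau|^{1/2}}\ \sup_{z'\in I}\big|e^{i(x-x')^2/2\tau}\big|\,|\varphi|_1(z',t-\tau).\tag{7}$$

To see this, note that $g$ is multiplied by a factor bounded by $C|\tau|e^{C|\tau|}$, that $|v|\le2\rho$, and that $|x-x'|\le C(1+\rho|\tau|)$. For the $z$ derivative, differentiate $P$ in the term $\eta'\varphi'$; the resulting $1/\tau$ is cancelled by the factor just mentioned. In all other terms integrate by parts in $z'$, using that $U_j'$ is a finite measure.

We call a scattering state *entire* if it extends to an entire function of $t$, with $\varphi$ and $\varphi'$ jointly continuous. Section II D will show that every scattering state is entire. We first record three properties of entire states.

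*Decay of the amplitudes.* Let $\chi_{\kappa,n}=1/\Phi_{\kappa,n}$. Reading (5) in the collector, where $u_L=0$, gives

$$c_n=\frac{i}{q_n}\Big\langle\int\chi_{q_n,n}f_R\,dz\Big\rangle,\qquad \Big\langle\int\chi_{k_n,n}f_L\,dz\Big\rangle=0\quad(n\ne0).\tag{8}$$

There is an analogous formula for $r_n$. The integrands are entire and periodic in $t$, so the averages can be taken on any horizontal line. Since $|k_n|,|q_n|=O(|n|^{1/2})$, this gives

$$|c_n|+|r_n|\le C_be^{-b|n|}\quad\text{for every }b>0.\tag{9}$$

The series (2) therefore converge for all complex $z$ and $t$.

*Unique continuation.* An entire solution that vanishes for $z\ge z_0$ vanishes identically. Let $\mu(z,b)=\sup_{|\mathrm{Im}\,t|\le b}|\varphi|_1$. Equation (1) and Cauchy's estimate for $\partial_t\varphi$ give

$$\mu(z,b)\le \frac{C}{b'-b}\int_z^{z_0}\mu(z',b')\,dz',\qquad 0\le b<b'\le1 .$$

After $j$ iterations with $b'-b=1/j$ we have $\mu(z,0)\le C'[Cj(z_0-z)]^j/j!$. This tends to zero when $z_0-z<1/(Ce)$, and the step can be repeated. The same argument shows that the series (2) represent $\varphi$ in the whole of each contact.

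*Current conservation.* The average of $\mathrm{Im}(\bar\varphi\varphi')$ at fixed $x$ does not depend on $x$. Thus

$$\sum_{\rm open}q_n|c_n|^2+\sum_{\rm open}k_n|r_n|^2=k_0|\alpha_L|^2+q_0|\alpha_R|^2.\tag{10}$$

### C. The states at complex times

Let $\varphi\ne0$ be an entire scattering state. By unique continuation its collector series is not zero. We single out one term of that series, the *leading wave* $\Phi=c_*\Phi_{q_*,m}$, with $c_*\neq0$. It is:

1. the incoming wave, if $\alpha_R\neq0$;
2. otherwise, the closed channel of highest energy with $c_m\ne0$;
3. if there is no such channel, the open channel of lowest energy with $c_m\neq0$.

Put $p=\mathrm{Re}\,q_*$ and $t=\theta+is$, with $|\theta|\le\pi$ and $s\ge0$. Then $\rho=ae^s/2$ and

$$\xi=\rho\sin\theta+i\rho\cos\theta+O(1/\rho).$$

For a constant $M$, define the weight

$$W(z,t)=\exp\big[\tfrac12(\mathrm{Re}\,x)^2+\ell(t)\big],\qquad \ell=E_ms-p\rho+M\rho(1-\cos\theta).\tag{11}$$

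If $M\ge|p|$, then $|\Phi|_1\le CW$.

**Proposition 1.** *If $M$ is large enough, then for all large $s$, uniformly in $z\in I$ and $\theta$,*

$$|\varphi-\Phi|_1\le C\rho^{-1/2}\,W.\tag{12}$$

*Proof. Step 1: propagation from the real axis.* Duhamel's formula for $u_L$ and $u_R$, started at the real time $\theta$, gives for real $t>\theta$

$$\varphi(z,t)=S(z,t)+\int_0^{t-\theta}\mathcal K_\tau\varphi\,d\tau .\tag{13}$$

Here $S$ is the sum of the free evolutions of $u_L(\theta)$ and $u_R(\theta)$ in the constant potentials $V_L$ and $V_R$.

Cut the initial data at $x=\pm x_1$, with $x_1=d+a+1$. The central part is bounded and has compact support, and the two tails are given by (2). A wave $\Phi_{\kappa,n}$ cut off to $\pm x>x_1$ evolves into Moshinsky's function [14]

$$\tfrac12\Phi_{\kappa,n}\,\mathrm{erfc}(\pm Z),\qquad Z=\frac{\kappa\tau-x\pm x_1}{\sqrt{2i\tau}},\qquad \tau=t-\theta .$$

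We shall use $\mathrm{erfc}\,Z=2-\mathrm{erfc}(-Z)$, and $|\mathrm{erfc}\,Z|\le|e^{-Z^2}|$ for $\mathrm{Re}\,Z\ge0$. Together with (9), these show that $S$ is entire in $z$ and holomorphic in $t-\theta$ off the negative real axis. The integral in (13) is holomorphic there too, provided its path leaves $\tau=0$ along the positive axis.

So (13) holds at $t=\theta+is$. We take the polygonal path

$$\Gamma:\quad 0\to\delta\to\delta+is\to is,\qquad \delta=6D/\rho .$$

*Step 2: the free term.* At $\tau=is$ we have $\mathrm{Re}\,Z=(s\,\mathrm{Re}\,\kappa-\mathrm{Im}\,x)/\sqrt{2s}$. Hence $S$ is the sum of:

- the collector waves in (2) with $s\,\mathrm{Re}\,\kappa<\mathrm{Im}\,x$;
- the emitter waves in (2) with $s\,\mathrm{Re}\,\kappa>\mathrm{Im}\,x$;
- a remainder bounded by $\rho^C\exp\{[(|\mathrm{Re}\,x|+x_1)^2-(\mathrm{Im}\,x)^2]/2s\}$.

We claim that, for large $s$ and complex $z$ within distance $1$ of $I$,

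$$|S-\Phi|\le C\rho^{-1}\exp\big[\tfrac14(\mathrm{Re}\,x)^2+\ell\big].\tag{14}$$

A closed wave has $2E_n=2V_j-|\kappa|^2$, and $|\kappa||\mathrm{Re}\,x|-|\kappa|^2\le\frac14(\mathrm{Re}\,x)^2$. Therefore

$$|\Phi_{\kappa,n}|\le C\exp\big[\tfrac14(\mathrm{Re}\,x)^2+E_n(s-2)\big].$$

An outgoing open wave occurs in $S$ only if $|\kappa|s<|\mathrm{Im}\,x|$. Its modulus is then $\exp(-|\kappa||\mathrm{Im}\,x|+\kappa^2s/2+V_js)$, which decreases with $|\kappa|$ in that range. An incoming wave is at most $e^{C\rho}$.

For $|\theta|\ge\frac12$, these bounds give $|S|+|\Phi|\le C\exp[\frac14(\mathrm{Re}\,x)^2+C_0\rho]$ with $C_0$ independent of $M$. So (14) holds once $M$ is large.

For $|\theta|\le\frac12$ and large $s$, the remainder is at most $e^{-\rho^2/5s}$, no emitter wave occurs in $S$, and $\Phi$ does occur. The other collector waves are bounded as follows.

- If $\Phi$ is incoming, their sum is at most $\rho^Ce^{(\mathrm{Re}\,x)^2/4}$, while $e^\ell\ge\rho^{-C}e^{|p|\rho}$.
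- If $\Phi$ is closed, the other closed waves have $E_n\le E_m-1$, which gains the factor $e^{-s}=a/2\rho$. The open waves are exponentially small in $\rho$.
- If $\Phi$ is outgoing and open, there are no closed waves. The others sum to at most $\rho^Ce^{-q_{m+1}\mathrm{Im}\,x}$, which is at most $\rho^Ce^{-(q_{m+1}-p)\rho}e^\ell$ when $M\ge q_{m+1}$.

This proves (14). Cauchy's estimate in $z$ then gives $|S-\Phi|_1\le C\rho^{-1}W$ on $I$.

*Step 3: the kernel.* For $\tau\in\Gamma$ and $z,z'\in I$, define $\Psi$ by

$$e^{\Psi}=e^{C|\tau|}(1+\rho|\tau|)\,\big|e^{i(x-x')^2/2\tau}\big|\,\frac{W(z',t-\tau)}{W(z,t)} .$$

Put $u=\mathrm{Im}\,\tau$, $\nu=\min(|\tau|,1)$, $h=z-z'$ and $\zeta=\frac{ia}2e^{-it}$. Then $|\zeta|=\rho$ and $\xi(t)=\zeta+a^2/4\zeta$. Since $|1-e^{i\tau}|\le2\nu$ and $e^u\le2\rho/a$,

$$x-x'=h+\zeta(1-e^{i\tau})+O(\nu).$$

The change of $\ell$ between $t$ and $t-\tau$ is $O(\rho\nu)$, and so is the logarithm of the first two factors in $e^\Psi$. Therefore

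$$\Psi=\mathrm{Re}\,\frac{i[h+\zeta(1-e^{i\tau})]^2}{2\tau}+\tfrac12\big(z'+\mathrm{Re}(\zeta e^{i\tau})\big)^2-\tfrac12(z+\mathrm{Re}\,\zeta)^2+O(1+\rho\nu).$$

We sort the terms by their degree in $\zeta$. Those of degree zero equal $h^2u/2|\tau|^2+O(1)$. Those of degree one cancel up to $O(\rho\nu)$, because $i(1-e^{i\tau})/\tau=1+O(\nu)$. Those of degree two equal

$$\mathrm{Re}[\zeta^2A(\tau)]-\frac{\rho^2}4(1-e^{-2u}),\qquad A(\tau)=\frac{i(1-e^{i\tau})^2}{2\tau}-\frac{1-e^{2i\tau}}4 .$$

The Cauchy–Schwarz inequality for $\int_0^ue^{-y}dy$ shows that

$$A(iu)=\frac{(1-e^{-u})^2}{2u}-\frac{1-e^{-2u}}4\le0 .$$

Moreover $A=O(\tau^3)$ at the origin and $A'$ is bounded in the upper half plane. So $\rho^2|A(\tau)-A(iu)|\le C\rho^2\delta\nu=O(\rho\nu)$, and altogether

$$\Psi\le\frac{h^2u}{2|\tau|^2}-\rho^2\,\frac{(1-e^{-u})^2}{2u}+C(1+\rho\nu).\tag{15}$$

On the real segment of $\Gamma$ this gives $\Psi\le C$. For $0<u\le1$ we have $|\tau|\ge\delta$ and $|h|\le2D$, so the first term is at most $\rho^2u/18$, while the second is at most $-\rho^2u/6$. For $1\le u\le s$ the first term is bounded and the second is at most $-\rho^2/6u$. Since $s=O(\log\rho)$, for large $\rho$ we obtain

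$$\Psi\le C-\tfrac1{10}\rho^2\min(u,1/u)\quad\text{on }\Gamma .$$

Consequently

$$\int_\Gamma|\tau|^{-1/2}\sup_{z,z'}e^\Psi\,|d\tau|\le C\big(\delta^{1/2}+\delta^{-1/2}\rho^{-2}+s\,e^{-\rho^2/10s}\big)\le C\rho^{-1/2}.\tag{16}$$

*Step 4: closing the estimate.* Let $\mathcal N(s)$ be the supremum of $|\varphi|_1/W$ over $z\in I$ and $0\le\mathrm{Im}\,t\le s$. It is finite by continuity and periodicity. By (7), (13), (16) and Step 2,

$$|\varphi-\Phi|_1/W\le C\rho^{-1}+C\rho^{-1/2}\mathcal N(s)\qquad(\mathrm{Im}\,t=s\ge s_0).$$

Take $s_0$ so large that $C\rho^{-1/2}\le\frac12$. Then $\mathcal N(s)\le\max\{\mathcal N(s_0),\,C+\frac12\mathcal N(s)\}$. So $\mathcal N$ is bounded, and (12) follows. ∎

### D. Existence and uniqueness

**Lemma 2.** *An entire scattering state with $\alpha_L=\alpha_R=0$ is zero.*

*Proof.* By (10), all open amplitudes vanish. If $\varphi\ne0$, its leading wave is therefore closed. On the line $t=is$ we have $W\asymp|\Phi|$, so (12) gives $\varphi'/\varphi\to-|q_*|$ at $z=-D$ as $s\to\infty$.

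At that point $\varphi$ is also given by the emitter series. Its terms have modulus $|r_n|e^{-|k_n|D+E_ns}$, so the nonzero term of highest energy dominates. This gives $\varphi'/\varphi\to|k_n|>0$, a contradiction. ∎

**Theorem 3.** *For every $a>0$, every non-threshold $E$ and all admissible $\alpha_L,\alpha_R$, there is exactly one scattering state. It is entire and is the unique solution of (6).*

*Proof.* For $b\ge0$, let $B_b$ consist of the functions on $I\times\{|\mathrm{Im}\,t|\le b\}$ that have the Floquet periodicity, are continuous together with $\varphi'$, and are holomorphic in $t$ in the interior. The norm is $\sup|\varphi|_1$.

For small positive $\tau$ we have $\mathrm{Im}(x-x')=O(\tau)$, so the exponential in (7) is bounded. The part $\tau<\varepsilon$ of $\mathcal K$ therefore has norm $O(\varepsilon^{1/2})$. The remaining part is an integral over one period, with a kernel that is smooth in $z$, $t$ and $\tau$. Taking $t-\tau$ as integration variable shows that it is compact, by the Arzelà–Ascoli theorem. So $1-\mathcal K$ is Fredholm of index zero on every $B_b$.

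Fejér means show that $B_b$ is dense in $B_0$. The cokernel on $B_0$ thus has dimension at most that on $B_b$. Since the indices agree, the kernels coincide. Every homogeneous solution of (6) is therefore entire.

Now take any entire solution of (6). Define $u_L,u_R$ on the whole line by (5), and extend $\varphi$ as $u_L+u_R$. The $u_j$ are continuous in $z$ and entire in $t$, so the equations $(\mathcal H+V_j)u_j=f_j$ make them $C^1$ in $z$. Substitution of (3) shows that $w=\eta\varphi-u_R=u_L-(1-\eta)\varphi$ satisfies

$$\big[\mathcal H+\eta V_L+(1-\eta)V_R\big]w=0 .$$

Also $w=u_L$ for $z>d$ and $w=-u_R$ for $z<-d$. So $w$ is an entire scattering state without incoming waves, for a potential with the two contacts interchanged. By Lemma 2, $w=0$. Hence $u_R=\eta\varphi$ and $u_L=(1-\eta)\varphi$, and $\varphi$ is a scattering state of (1).

If $\alpha_L=\alpha_R=0$, Lemma 2 now gives $\varphi=0$. Thus $1-\mathcal K$ is invertible on every $B_b$, and (6) has exactly one solution, which is entire. Every scattering state solves (6) and is determined by its values on $I$ through (5). ∎

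## III. MULTIPHOTON TUNNELING AMPLITUDES

We define the structure factor of the interfaces,

$$\sigma(Q)=\sum_j\Delta_je^{-iQz_j}.$$

### A. Transmission

**Theorem 4.** *Let a nonzero scattering state have leading wave $c_*\Phi_{q_*,m}$. Then, as $n\to+\infty$,*

$$c_n=-\frac{c_*}{q_n^2}\,J_{n-m}\big((q_n-q_*)a\big)\,\Big[\sigma(q_n-q_*)+O(n^{-1/4})\Big].\tag{17}$$

*Proof.* Write $q=q_n$, $k=k_n$, $Q=q-q_*$, $N=n-m$ and $\chi=\chi_{q,n}$. Note that $q-k=O(1/q)$. We evaluate the averages (8) on the line $\mathrm{Im}\,t=s$ for which $\rho=q/2$. On this line

$$|x-i\rho|+|k-2v|\le C(1+\rho|\theta|).$$

We have

$$e^{(q-k)\rho}\chi_{k,n}=(1+\beta)\chi,\qquad \beta=e^{i(q-k)(x-i\rho)}-1,$$

where $|\beta|+|\beta'|\le C\rho^{-1}(1+\rho|\theta|)$. Add $e^{(q-k)\rho}$ times the second identity in (8) to the average in the first. Use $f_L+f_R=-U\varphi$ and the integration by parts

$$\int\chi_{\kappa,n}\,g\,dz=-\tfrac12\int\chi_{\kappa,n}\,\eta'\,[\varphi'+i(\kappa-2v)\varphi]\,dz .$$

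This yields the exact formula

$$-iq\,c_n=\Big\langle\int\chi\,\big(-U\varphi+\mathcal L\varphi\big)\,dz\Big\rangle,\tag{18}$$

$$\mathcal L\varphi=-\beta U_L\varphi+\tfrac12\eta'\big[\beta\varphi'+i\beta(k-2v)\varphi+i(k-q)\varphi\big].$$

Here $|\mathcal L\varphi|\le C\rho^{-1}(1+\rho|\theta|)^2|\varphi|_1$.

The main term of (18) comes from $-U\Phi$. Bessel's integral and two integrations by parts in $z$ give

$$-\Big\langle\int\chi U\Phi\,dz\Big\rangle=-c_*J_N(Qa)\int Ue^{-iQz}dz=-\frac{c_*J_N(Qa)}{iQ}\big[\sigma(Q)+O(1/q)\big].\tag{19}$$

Three terms remain. Let $\overline W=\sup_{z\in I}W$, and note that $\chi$ depends on $z$ only through $e^{-iqz}$.

- In $U(\varphi-\Phi)$, one integration by parts gains $1/q$, and (12) gains $\rho^{-1/2}$.
- In $\mathcal L(\varphi-\Phi)$, the bound on $\mathcal L$ gains $1/\rho$, and (12) gains $\rho^{-1/2}$.
- The function $\mathcal L\Phi$ has compact support and total variation at most $C\rho^{-1}(1+\rho|\theta|)^2\overline W$. One integration by parts gains a further $1/q$.

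Their sum is therefore at most $C\rho^{-3/2}\big\langle(1+\rho|\theta|)^2\,\overline W|\chi|\big\rangle$.

Put $B=\exp(2\rho^2-p\rho-Ns)$. From (11) and $|\chi|=\exp(q\,\mathrm{Im}\,\xi-E_ns)$,

$$\overline W|\chi|\le CB\exp\big[\tfrac12\rho^2\sin^2\theta-(2\rho^2-M\rho)(1-\cos\theta)+C\rho|\theta|\big].$$

Since $\frac12\sin^2\theta\le1-\cos\theta$, the exponent is at most $-\rho^2\theta^2/6+C\rho|\theta|$ for large $\rho$. The three terms thus contribute $O(\rho^{-3/2}B/\rho)$.

It remains to compare $B/\rho$ with the Bessel function. We have $N=Q(q+q_*)/2$, so $(Qa)^2/4N\to a^2/2$. Dominated convergence in the power series of $J_N$, together with Stirling's formula, gives

$$J_N(Qa)=\frac{e^{-a^2/2}+o(1)}{\sqrt{2\pi N}}\left(\frac{ea}{q+q_*}\right)^{N}.\tag{20}$$

Now $e^s=q/a$, $N=2\rho^2+O(1)$ and $|1+q_*/q|^{-N}=e^{-p\rho+O(1)}$. Hence $|J_N(Qa)|\asymp B/\rho$, and the error in (18) is $O(\rho^{-3/2}|J_N(Qa)|)$. Equations (18) and (19) give (17), because $\rho\asymp n^{1/2}$. ∎

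### B. Reflection

Take $\alpha_L=1$ and $\alpha_R=0$. The function $e^{i\pi E}\varphi(-z,t+\pi)$ is a scattering state of the mirrored potential $V(-z)$, which has jumps $-\Delta_j$ at $-z_j$. Its leading wave is the incoming one, with $c_*=1$, $q_*=-k_0$ and $m=0$. Its outgoing amplitudes on the right are $(-1)^nr_n$. Theorem 4 therefore gives

$$r_n=\frac{(-1)^n}{k_n^2}\,J_n\big((k_n+k_0)a\big)\,\Big[\sigma(-k_n-k_0)+O(n^{-1/4})\Big].\tag{21}$$

## IV. RESULTS

For an electron incident from the emitter, the probabilities of the open channels are $T_n=(q_n/k_0)|c_n|^2$ and $R_n=(k_n/k_0)|r_n|^2$. Let $T$ and $R$ be their sums, so that $T+R=1$ by (10). Let $\mathcal T_N=\sum_{n>N}T_n$ and $\mathcal R_N=\sum_{n>N}R_n$ be the probabilities of the processes in which more than $N$ photons are absorbed.

**Theorem 5.** *Suppose that $V$ has at least one nonzero jump. For every $F>0$, every $\omega>0$ and every non-threshold energy $E>V_L$,*

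$$\log\mathcal T_N=-N\log\frac N\gamma+O(\sqrt N\log N),\qquad \gamma=\frac{2e^2U_p}{\hbar\omega}=\frac{e^2e_0^2F^2}{2m^*\hbar\omega^3}.\tag{22}$$

*The same holds for $\mathcal R_N$. In particular, infinitely many transmitted and reflected satellites are present, and*

$$0<T(E)<1.\tag{23}$$

*Proof.* Equation (20) gives

$$\big|J_{n-m}\big((q_n-q_*)a\big)\big|^2=(\gamma/n)^ne^{O(\sqrt n)},\qquad\gamma=e^2a^2/2 .$$

The factor $\sigma(q_n-q_*)$ is bounded. So (17) gives $T_n\le(\gamma/n)^ne^{C\sqrt n}$, and summation gives the upper bound in (22).

For real $q$, $\sigma(q-q_*)$ is a trigonometric polynomial with distinct frequencies $z_j$. Its mean square on any interval of length $L$ is $\sum_j\Delta_j^2|e^{iq_*z_j}|^2+O(1/L)$. For a fixed large $L$, every such interval therefore contains a point where its modulus exceeds a fixed positive number.

This polynomial is Lipschitz, and $q_{n+1}-q_n\to0$. Hence for all large $N$ there is an index $n$, with $N<n\le N+C\sqrt N$, at which the bracket in (17) is bounded away from zero. For this index $T_n\ge(\gamma/n)^ne^{-C\sqrt n}$, which gives the lower bound in (22).

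The same argument applies to (21). Finally, $T\ge\mathcal T_N>0$ and $1-T\ge\mathcal R_N>0$. ∎

Equation (22) gives the true size of the terms omitted when the exact transmission coefficient is cut off at $N$ photons. The barriers, the bias and the incident energy enter only its error term. For the parameters $F=4\times10^5$ V/m and $\hbar\omega=13.6$ meV of Ref. [4], with $m^*=0.067\,m_e$, the constant is $\gamma\approx0.27$.

The decay is much slower than in the Tien–Gordon theory. Its weights $J_n^2$ have a fixed argument and fall like $n^{-2n}$, whereas (22) falls like $n^{-n}$. The reason is that the argument of the Bessel function in (17) grows with the final momentum. At the complex time selected in Sec. III, the structure moves with velocity $q_n/2$, so an interface gives a slow electron the velocity $q_n$.

The right side of (21) is the leading part of the first Born amplitude for scattering in a laser field [15]. For reflection, that approximation is therefore asymptotically correct at high photon number, however opaque the barriers are. For transmission, (17) has the Born form, but the initial state is the leading wave of the collector with its exact amplitude. Whenever a closed collector channel is excited, the high transmitted satellites are fed by an evanescent wave.

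The inequalities (23) settle the question of quenching. A symmetric unbiased DBS has $T=1$ at resonance in the dark, and any nonzero field removes this perfect transparency. Conversely, no choice of field and frequency produces total reflection, in contrast with the locally driven impurity of Ref. [10].

Under the usual assumption that each contact populates its incoming waves thermally, the current density is

$$J=\frac{e_0m^*}{2\pi^2\hbar^3}\int dE\int_0^\infty dE_p\,\big[T(E)\,n_L(E+E_p)-T'(E)\,n_R(E+E_p)\big].$$

Here $n_L$ and $n_R$ are the Fermi functions, $E_p$ is the in-plane energy, and $T'$ is the transmission from the collector. Each of $T$ and $T'$ is taken as zero below the band edge of its own contact. Both are continuous between thresholds, because the kernel in (6) is. By (23), light cannot extinguish the flow out of an occupied contact. A magnetic field parallel to the current only replaces $E_p$ by the Landau ladder, so Theorems 3–5 hold for each Landau level.

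## V. CONCLUSIONS

We have treated coherent tunneling through a fully illuminated DBS to all orders in the field and in the potential. The scattering state exists and is unique, and its channel expansions converge throughout the contacts. The multiphoton satellites neglected in first order theory obey (17) and (21). Their total weight follows the universal law (22), and they keep the transmission strictly between zero and one.

These statements hold at fixed non-threshold energy, for a parabolic band with a single effective mass. The constants in the error terms are not explicit. We have therefore not determined the photon number at which the asymptotic regime begins in a given sample, and (23) does not exclude a very deep minimum of $T$. Sequential tunneling, which Ref. [4] also considers, is not treated here.

## REFERENCES

[1] T. C. L. G. Sollner, W. D. Goodhue, P. E. Tannenwald, C. D. Parker and D. D. Peck, Appl. Phys. Lett. **43**, 588 (1983).

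[2] P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963).

[3] G. Platero and R. Aguado, Phys. Rep. **395**, 1 (2004).

[4] J. Iñarrea, G. Platero and C. Tejedor, Phys. Rev. B **50**, 4581 (1994).

[5] A. Emmanouilidou and L. E. Reichl, Phys. Rev. A **65**, 033405 (2002); arXiv:physics/0109016.

[6] D. Ryndyk, C. Kohlfürst, F. Queisser and R. Schützhold, *Dynamically assisted tunneling in the Floquet picture*, arXiv:2309.12205.

[7] O. Costin, J. L. Lebowitz and C. Stucchio, Rev. Math. Phys. **20**, 835 (2008); arXiv:math-ph/0609069.

[8] O. Costin, R. Costin, I. Jauslin and J. L. Lebowitz, Commun. Math. Phys. **402**, 2031 (2023); arXiv:2209.07570.

[9] M. Wagner, Phys. Rev. B **49**, 16544 (1994).

[10] D. Thuberg, S. A. Reyes and S. Eggert, Phys. Rev. B **93**, 180301(R) (2016); arXiv:1509.00035.

[11] L. V. Keldysh, Sov. Phys. JETP **20**, 1307 (1965).

[12] W. C. Henneberger, Phys. Rev. Lett. **21**, 838 (1968).

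[13] C. Müller, *Foundations of the Mathematical Theory of Electromagnetic Waves* (Springer, Berlin, 1969).

[14] M. Moshinsky, Phys. Rev. **88**, 625 (1952).

[15] F. V. Bunkin and M. V. Fedorov, Sov. Phys. JETP **22**, 844 (1966).
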